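\documentclass[a4paper, fleqn]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que*}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{On a question by Gr\"unbaum: sharp blow-up factors for line transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a finite family of translates of a planar convex body $K$ in which every $s$ members have a line transversal. Gr\"unbaum asked for the least factor $\lambda(K,s)$ such that enlarging the members by this factor always produces a family with a line transversal.

We answer this question for the Euclidean disk $B$ and every even $s \geq 4$:
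\[
 \lambda(B,s) = \frac{1}{2\cos\frac{\pi}{s+1} - 1}.
\]
We also answer it asymptotically for every convex body, without smoothness assumptions: $s^2(\lambda(K,s)-1)$ tends to $\Omega(K)^2$, where $\Omega(K)$ is half the centro-affine length of the boundary of $K-K$. This limit is at most $\pi^2$, with equality exactly when $K-K$ is an ellipse. Finally, we show that the maximum of $\lambda(K,4)$ over all $K$ is $\frac{1+\sqrt5}{2}$. No proof uses a computer.
\end{abstract}

\section{Introduction}

Throughout the paper $K \subset \R^2$ is a convex body, $B$ is the unit disk, and $\tau = \frac{1+\sqrt5}{2}$. We use the notation of~\cite{Mag17}. A finite set $X \subset \R^2$ \emph{has the property $T(K)$} if some line meets all the translates $K+x$, $x \in X$. It \emph{has the property $T(K,s)$} if each of its subsets with at most $s$ points has the property $T(K)$.

For disks, $T(B,s)$ does not imply $T(B)$, however large $s$ is. Gr\"unbaum~\cite{Gru58} proposed to measure this failure of a Helly-type theorem as follows.

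\begin{que*}
For given $K$ and $s \geq 3$, find the least number $\lambda = \lambda(K,s)$ such that $T(K,s)$ implies $T(\lambda K)$ for all finite sets.
\end{que*}

Earlier work has concentrated on small $s$. Eckhoff~\cite{Eck69} and Dolnikov conjectured that $\lambda(B,3) = \tau$. Jer\'onimo Castro and Rold\'an-Pensado~\cite{JR11} obtained an upper bound of about $1.79$ for this constant, together with estimates of $\lambda(K,3)$ and $\lambda(K,4)$ for general $K$. Magazinov~\cite{Mag17} gave a computer-assisted proof of $\lambda(B,3) \leq 1.645$. Jer\'onimo Castro~\cite{Jer07} proved that $\lambda(B,4) = \tau$. To our knowledge, no value $\lambda(B,s)$ with $s \geq 5$ has been determined. For such $s$ the problem concerns overlapping translates, since for disjoint ones $T(K,5)$ implies $T(K)$ by a theorem of Tverberg~\cite{Tve89}. For large $s$, the order estimate $\lambda(K,s) = 1+O(s^{-2})$ follows from the theory of coresets for directional width~\cite{AHV04}.

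Gr\"unbaum's question amounts to selecting $s$ points of a finite set so as to lose as little width as possible. It has two close relatives. One is the planar quantitative Steinitz theorem, in which an inscribed disk with a fixed center is to be preserved. Its sharp form is due to B\'ar\'any and Heppes~\cite{BH94} and to Brass~\cite{Bra97}. The difference is that width is lost on two opposite sides of the set at once, and the two losses interact. The other is the problem of Gritzmann and Lassak~\cite{GL89, Las17}, in which the $s$ points may be chosen anywhere in the convex hull.

In this paper we determine $\lambda(B,s)$ for all even $s$, the coefficient of $s^{-2}$ in $\lambda(K,s)$ for all $K$, and the largest possible value of $\lambda(K,4)$.

\section{The width formulation and the main results}\label{sec:results}

Put $u(\phi) = (\cos\phi, \sin\phi)$. The width function of a bounded set $A$ is
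\[
 w_A(\phi) = \sup_{x,y \in A} \langle x-y, u(\phi) \rangle .
\]
It is $\pi$-periodic, and it is the support function of $A-A$. We abbreviate $w_K$ to $w$. Inequalities between width functions are understood to hold for all $\phi$.

The translates $\lambda K+x$, $x \in X$, have a transversal orthogonal to $u(\phi)$ if and only if their projections to $\R u(\phi)$ have a common point, that is, if and only if $w_X(\phi) \leq \lambda w(\phi)$. So $X$ has the property $T(\lambda K)$ exactly when $\min_\phi w_X(\phi)/w(\phi) \leq \lambda$. This minimum is homogeneous under dilations of $X$. Hence, for $0<\rho<1$, the inequality $\lambda(K,s) \leq 1/\rho$ is equivalent to the following statement:
\begin{equation}\label{eq:selection}
 \begin{aligned}
 &\text{every finite set $X$ with $w_X \geq w$ has a subset $Y$}\\
 &\text{with $\#Y \leq s$ and $w_Y \geq \rho w$.}
 \end{aligned}
\end{equation}
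In particular, $\lambda(K,s)$ depends only on the linear equivalence class of $K-K$.

Like every support function, $w$ has a second derivative almost everywhere. Define
\[
 \Omega(K) = \int_0^\pi \sqrt{1+\frac{w''(\phi)}{w(\phi)}}\; d\phi .
\]
This is half the centro-affine length of the boundary of $K-K$.

Our main results are the following.

\begin{thm}\label{thm:disk}
For every even $s \geq 4$,
\[
 \lambda(B,s) = \frac{1}{2\cos\frac{\pi}{s+1}-1}.
\]
\end{thm}

For example, $\lambda(B,6) \approx 1.247$ and $\lambda(B,8) \approx 1.137$. The lower bound comes from the regular $(s+1)$-gon, just as in the well-known pentagon example. The new part is the upper bound for $s \geq 6$.

\begin{thm}\label{thm:asymptotic}
For every convex body $K \subset \R^2$,
\[
 \lim_{s\to\infty} s^2 \bigl(\lambda(K,s)-1\bigr) = \Omega(K)^2 .
\]
The limit is at most $\pi^2$, with equality if and only if $K-K$ is an ellipse.
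\end{thm}

\begin{thm}\label{thm:four}
For every convex body $K \subset \R^2$ one has $\lambda(K,4) \leq \tau$. Equality holds for $K=B$.
\end{thm}

\begin{rem*}
We do not determine $\lambda(B,s)$ for odd $s$. For odd $s \geq 5$ it lies between the values at $s+1$ and $s-1$, so $\lambda(B,s) = 1+\pi^2/s^2+O(s^{-3})$ for all $s$. Theorems~\ref{thm:asymptotic} and~\ref{thm:four} show that $\lambda(K,s) \leq \lambda(B,s)$ for $s=4$ and for all $s \geq s_0(K)$. We leave open whether this holds for every even $s$.
\end{rem*}

The remaining sections are organized as follows.

\begin{itemize}
 \item Section~\ref{sec:aux} states a combinatorial lemma on periodic sequences of intervals, and the resulting criterion for upper bounds on $\lambda(K,s)$.
 \item Sections~\ref{sec:tours} and~\ref{sec:criterion} prove the lemma and the criterion.
 \item Section~\ref{sec:four} gives a short independent proof of the bound in Theorem~\ref{thm:four}.
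 \item Sections~\ref{sec:disk} and~\ref{sec:asymptotic} prove Theorems~\ref{thm:disk} and~\ref{thm:asymptotic}.
\end{itemize}

\section{Some auxiliary results}\label{sec:aux}

\subsection{Tours in a sequence of intervals}

Each vertex of the polygon $\conv(X-X)$ comes from a pair of points of $X$, and this pair has large width over an interval of directions. We want to cover all directions by such intervals. Passing to a new interval costs two new points in general, but only one if the two vertices are adjacent. The next definitions describe this situation abstractly.

An \emph{interval system of period $n$} consists of an integer $N \geq 1$ and three real sequences $(S_i)$, $(v_i)$, $(E_i)$, $i \in \Z$, such that
\[
 S_i \leq S_{i+1} \leq v_i \leq E_i \leq E_{i+1}
\]
for all $i$, and each sequence increases by $n$ when $i$ is replaced by $i+N$. Thus $v_i$ is a common point of the intervals $[S_i,E_i]$ and $[S_{i+1},E_{i+1}]$.

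A \emph{tour} is a sequence of integers $i_0<i_1<\ldots<i_m=i_0+N$ such that $S_{i_{l+1}} \leq E_{i_l}$ for $0 \leq l<m$. Its \emph{cost} is $\sum_l \min(2,\, i_{l+1}-i_l)$.

\begin{lem}\label{lem:tour}
Let $n \geq 7$ be an odd integer and let $\frac95 \leq \gamma \leq 2$. Suppose that an interval system of period $n$ satisfies, for every $i$,
\begin{equation}\label{eq:halves}
 \begin{aligned}
 \gamma (E_i-v_i) + (v_i-S_i) &\geq \gamma+2,\\
 \gamma (v_i-S_{i+1}) + (E_{i+1}-v_i) &\geq \gamma+2.
 \end{aligned}
\end{equation}
Then it has a tour of cost at most $n-1$.
\end{lem}

\subsection{A criterion for upper bounds}

Let $0<\rho<1$. Call $(S,v,E)$ a \emph{$\rho$-triple} for $K$ if $S<v<E<S+\pi$ and some vector $z$ satisfies
\[
 \langle z,u(S)\rangle = \rho w(S), \qquad
 \langle z,u(v)\rangle \geq w(v), \qquad
 \langle z,u(E)\rangle = \rho w(E).
\]

\begin{prop}\label{prop:criterion}
Let $n$ and $\gamma$ be as in Lemma~\ref{lem:tour}. Let $\Phi:\R\to\R$ be strictly increasing, not necessarily continuous, with $\Phi(\phi+\pi) = \Phi(\phi)+n$. Suppose that for every $\rho$-triple the numbers $a = \Phi(v)-\Phi(S)$ and $b = \Phi(E)-\Phi(v)$ satisfy
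\begin{equation}\label{eq:criterion}
 \gamma a+b \geq \gamma+2, \qquad a+\gamma b \geq \gamma+2.
\end{equation}
Then $\lambda(K,n-1) \leq 1/\rho$.
\end{prop}

\section{Cheap tours: the proof of Lemma~\ref{lem:tour}}\label{sec:tours}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
Write $n=2k+1$, where $k \geq 3$. Assume for a contradiction that every tour costs at least $n$.

Consider the overlap and the union of two consecutive intervals:
\[
 O_i = [S_{i+1},E_i], \qquad U_i = [S_i,E_{i+1}].
\]
Adding the inequalities~\eqref{eq:halves} gives $\gamma|O_i|+|U_i| \geq 2\gamma+4$. The numbers
\[
 |U_i|-|O_i| = (S_{i+1}-S_i)+(E_{i+1}-E_i)
\]
are non-negative, and their sum over $N$ consecutive indices is $2n$. Therefore every set $Q$ of indices that are distinct modulo $N$ satisfies
\begin{equation}\label{eq:distinct}
 (2\gamma+4)\,\#Q \leq (\gamma+1)\sum_{i\in Q}|O_i| + 2n .
\end{equation}

\medskip
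\noindent{\bf Step 1. A periodic greedy orbit closes after one turn.}
Let
\[
 f(i) = \max\{j : S_j \leq E_i\}.
\]
Then $f(i) \geq i+1$, $f(i+N)=f(i)+N$, and
\begin{equation}\label{eq:greedy}
 E_i < S_{f(i)+1}, \qquad \text{so that} \qquad |O_{f(i)}| < E_{f(i)}-E_i .
\end{equation}
The map induced by $f$ on $\Z/N\Z$ has a cycle. Hence there are integers $p,q \geq 1$ and a sequence $(i_j)_{j\in\Z}$ with $i_{j+1}=f(i_j)$ and $i_{j+q}=i_j+pN$, such that $i_1,\ldots,i_q$ are distinct modulo $N$. By~\eqref{eq:greedy} we have $\sum_{j=1}^q |O_{i_j}|<pn$. Now~\eqref{eq:distinct} yields
\begin{equation}\label{eq:pq}
 (2\gamma+4)\,q < \bigl((\gamma+1)p+2\bigr)\,n .
\end{equation}

We have $f^k(i)<i+N$ for every $i$. Otherwise, stopping the sequence $i,f(i),f^2(i),\ldots$ at $i+N$ would give a tour with at most $k$ steps and cost at most $2k$. Consequently $f^{pk}(i_0)<i_0+pN$, and so $q \geq pk+1$. But
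\[
 (2\gamma+4)(pk+1) - \bigl((\gamma+1)p+2\bigr)(2k+1) = (p-2)(2k-\gamma-1).
\]
If $p \geq 2$, the right-hand side is non-negative, contrary to~\eqref{eq:pq}. Hence $p=1$ and $q \geq k+1 \geq 4$.

\medskip
\noindent{\bf Step 2. Shortcuts.}
Write $O^j$, $U^j$, $v^j$ for $O_{i_j}$, $U_{i_j}$, $v_{i_j}$. By~\eqref{eq:greedy}, the closed intervals $O^j$ are pairwise disjoint and ordered from left to right. Since $i_{j-1}+1 \leq i_j \leq i_{j+1}-1$, the interval $U^j$ lies between the left end of $O^{j-1}$ and the right end of $O^{j+1}$. It follows that
\begin{equation}\label{eq:pattern}
 U^{j-1}\cap U^{j+1} \subseteq O^j, \qquad
 U^j \cap U^l = \varnothing \quad \text{if } |j-l| \geq 3 .
\end{equation}

Call $j$ a \emph{shortcut} if $U^{j-1}\cap U^{j+1} \neq \varnothing$. This depends only on $j$ modulo $q$. If $j$ is a shortcut, then $S_{i_{j+1}} \leq E_{i_{j-1}+1}$. So the two steps $i_{j-1}, i_j, i_{j+1}$ may be replaced by the two steps $i_{j-1},\, i_{j-1}+1,\, i_{j+1}$, whose total cost is at most $3$.

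Let $J \subset \Z/q\Z$ be any set of shortcuts, no two of them consecutive. The replacements for $j\in J$ can be made simultaneously, and they produce a tour of cost at most $2q-\#J$. By our assumption,
\begin{equation}\label{eq:cost}
 2q-\#J \geq n .
\end{equation}

\medskip
\noindent{\bf Step 3. Counting.} We distinguish two cases.

\smallskip
\noindent{\bf Case 1.} \emph{$q$ is odd and every index is a shortcut.}
Taking $\#J=\frac{q-1}{2}$ in~\eqref{eq:cost} and $p=1$ in~\eqref{eq:pq}, we obtain
\[
 \frac{19}{12}\,q \leq \frac{2\gamma+4}{\gamma+3}\,q < n \leq \frac{3q+1}{2}.
\]
Thus $q<6$, so $q=5$. The same inequalities then force $n=8$. But $n$ is odd.

\smallskip
\noindent{\bf Case 2.} \emph{$q$ is even, or some index is not a shortcut.}
We can choose $J$ as in Step~2 so that
\begin{equation}\label{eq:dominate}
 \text{every shortcut $j$ satisfies $j\in J$ or $j-1\in J$.}
\end{equation}
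Indeed, take the first, third, fifth, \ldots\ element of each maximal run of consecutive shortcuts. If all indices are shortcuts, take the even ones.

With $\chi$ denoting an indicator function, define for $j \in \Z$
\[
 g_j = \gamma\,\chi_{[v^j,\,E_{i_j}]} + \chi_{[S_{i_j},\,v^j]}, \qquad
 h_j = \gamma\,\chi_{[S_{i_j+1},\,v^j]} + \chi_{[v^j,\,E_{i_j+1}]} .
\]
By~\eqref{eq:halves}, each of these functions has integral at least $\gamma+2$. Away from the point $v^j$ we have $g_j+h_j = \gamma\chi_{O^j}+\chi_{U^j}$. Regard $J$ as a periodic subset of $\Z$ and put
\[
 F = \sum_{j\in\Z} g_j + \sum_{j\in\Z\setminus J} h_j .
\]
This function has period $n$, and~\eqref{eq:cost} gives
\begin{equation}\label{eq:integral}
 \int_0^n F \geq (\gamma+2)(2q-\#J) \geq (\gamma+2)\,n .
\end{equation}

We claim that $F(x) \leq \gamma+2$ whenever $x$ is not one of the points $v^j$. Since $x$ belongs to at most one $O^j$, this is clear if $x$ belongs to at most two of the intervals $U^j$. Otherwise, by~\eqref{eq:pattern}, it belongs to exactly three of them, say $U^{j-1}$, $U^j$, $U^{j+1}$. Then $j$ is a shortcut and $x\in O^j$. Only the indices $j-1$, $j$, $j+1$ contribute to $F(x)$, and their contributions are at most $1$, $\gamma+1$ and $1$, respectively. By~\eqref{eq:dominate}, one of the following holds.
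\begin{itemize}
 \item $j-1\in J$. Since $x$ lies to the right of $O^{j-1}$, we have $g_{j-1}(x)=0$. So the index $j-1$ contributes nothing.
 \item $j\in J$. Then the index $j$ contributes only $g_j(x) \leq \gamma$.
\end{itemize}
In both situations $F(x) \leq \gamma+2$, which proves the claim.

On the non-empty open gaps between the intervals $O^j$ we even have $F \leq 2$, by~\eqref{eq:pattern}. Hence $\int_0^n F<(\gamma+2)n$, which contradicts~\eqref{eq:integral}.
\end{proof}

\section{Reduction of Proposition~\ref{prop:criterion} to Lemma~\ref{lem:tour}}\label{sec:criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We verify~\eqref{eq:selection} for $s=n-1$. Let $X$ be finite with $w_X \geq w$. We may assume that $\conv X$ has no two parallel sides. Indeed, a slight dilation followed by a small generic perturbation achieves this and preserves $w_X \geq w$. Since $X$ has finitely many subsets, the conclusion of~\eqref{eq:selection} passes to the limit.

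Let $z_i$, $i\in\Z$, be the vertices of the centrally symmetric polygon $\conv(X-X)$ in counterclockwise order, with $z_{i+N}=-z_i$, where $2N$ is the number of vertices. Let $u(v_i)$ be the outer normal of the side $z_iz_{i+1}$, where $(v_i)$ is increasing and $v_{i+N}=v_i+\pi$.

Write $z_i=x_i-y_i$, where $x_i$ maximizes and $y_i$ minimizes $\langle\,\cdot\,,u(\phi)\rangle$ over $X$ for $v_{i-1}<\phi<v_i$. Then $x_{i+N}=y_i$ and $y_{i+N}=x_i$. As $\conv X$ has no parallel sides,
\begin{equation}\label{eq:share}
 x_{i+1}=x_i \quad \text{or} \quad y_{i+1}=y_i \qquad \text{for every } i.
\end{equation}

On $[v_{i-1},v_i]$ we have $\langle z_i,u(\phi)\rangle = w_X(\phi) \geq w(\phi)$. Let $[S_i,E_i]$ be the connected component of the set
\[
 \{\phi\in\R : \langle z_i,u(\phi)\rangle \geq \rho w(\phi)\}
\]
that contains $[v_{i-1},v_i]$. Its length is less than $\pi$, because $\langle z_i,u(\phi)\rangle$ is positive on it. Both $(S_i,v_{i-1},E_i)$ and $(S_i,v_i,E_i)$ are $\rho$-triples.

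The function $\langle z_{i+1}-z_i,u(\phi)\rangle$ is a positive multiple of $\sin(\phi-v_i)$. Hence $[v_i,E_i]\subseteq[S_{i+1},E_{i+1}]$ and $[S_{i+1},v_i]\subseteq[S_i,E_i]$. So we have an interval system of period $\pi$.

Its image under $\Phi$ is an interval system of period $n$, which satisfies~\eqref{eq:halves} because of~\eqref{eq:criterion}. The two systems have the same tours, as $\Phi$ is strictly increasing. By Lemma~\ref{lem:tour} there is a tour $i_0<\ldots<i_m$ of cost at most $n-1$. Let $Y$ consist of all the points $x_{i_l}$ and $y_{i_l}$.

The union of the intervals $[S_{i_l},E_{i_l}]$ is connected and contains both $S_{i_0}$ and $S_{i_0}+\pi$. Since $z_{i_l}\in Y-Y$, this gives $w_Y \geq \rho w$.

To count the points of $Y$, consider the closed sequence
\[
 x_{i_0},\ x_{i_1},\ \ldots,\ x_{i_m}=y_{i_0},\ y_{i_1},\ \ldots,\ y_{i_m}=x_{i_0}.
\]
It is not constant, so the number of its distinct terms is at most the number of times it changes value. Each step of the tour accounts for at most two changes, and by~\eqref{eq:share} a step of cost $1$ accounts for at most one. Therefore $\#Y \leq n-1$.
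\end{proof}

\section{Four points: the proof of Theorem~\ref{thm:four}}\label{sec:four}

We begin with a triangle of maximum area, a classical device in this subject, and show that one more point suffices. The equality $\lambda(B,4)=\tau$ is due to Jer\'onimo Castro~\cite{Jer07}, and the example attaining it is recalled in Section~\ref{sec:disk}.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By~\eqref{eq:selection} it suffices to find, in every finite non-collinear set $X$, a subset $Y$ with $\#Y \leq 4$ and $w_X \leq \tau w_Y$. This inequality means that $X-X\subseteq\tau\conv(Y-Y)$. Every side of $\conv(Y-Y)$ is parallel to a side of $\conv Y$. So, for non-collinear $Y$, it is enough to compare the widths in the directions normal to the sides of $\conv Y$.

Let $A_1A_2A_3$ be a triangle of maximum area with vertices in $X$, and let $\xi_1,\xi_2,\xi_3$ be the associated barycentric coordinates. For any three points of $X$, the determinant of their coordinates has absolute value at most $1$. In particular, $|\xi_i| \leq 1$ on $X$. Put $h_i=-\min_X\xi_i\in[0,1]$, and number the vertices so that $h=h_1$ is the largest of these numbers.

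Let $P=(-h,p_2,p_3)$ and $Q=(q_1,-h_2,q_3)$ be points of $X$ minimizing $\xi_1$ and $\xi_2$. The coordinates of each point sum to $1$ and are at most $1$, so $p_2,p_3 \geq h$ and $q_3 \geq h_2$. The triangle $A_1PQ$ gives
\[
 1 \geq p_2q_3+p_3h_2 \geq h_2(p_2+p_3) = h_2(1+h) \geq h_2(1+h_2).
\]
Hence $1+h_2 \leq \tau$. In the same way, $1+h_3 \leq \tau$.

The range of $\xi_i$ on $\conv X$ has length $1+h_i$, and on the triangle it has length $1$. So if $1+h \leq \tau$ as well, we can take $Y=\{A_1,A_2,A_3\}$.

Suppose now that $1+h>\tau$, that is, $\tau h>1$. Let $Y$ be the vertex set of the convex quadrangle $A_1A_2PA_3$. The sides $A_1A_2$ and $A_1A_3$ have already been dealt with. By symmetry, it remains to consider the side $A_2P$.

The affine function $L=p_3\xi_1+h\xi_3$ vanishes on this side. Its value at a point $x$ is the determinant of $A_2,P,x$, so $L \leq 1$ on $X$. Also, on $X$,
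\[
 L = (p_3-h)\xi_1+h(1-\xi_2) \geq -(p_3-h)h .
\]
Therefore
\[
 \max_X L-\min_X L \leq 1+(p_3-h)h \leq \tau h+\tau(p_3-h) = \tau p_3 .
\]
Since $L(A_1)-L(A_2)=p_3$, this is the required inequality.
\end{proof}

\section{The disk: the proof of Theorem~\ref{thm:disk}}\label{sec:disk}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Put
\[
 n=s+1, \qquad \theta=\frac{\pi}{n}, \qquad \gamma=2\cos\theta, \qquad \rho=\gamma-1 .
\]

\noindent{\bf Lower bound.}
Let $X$ be the vertex set of a regular $n$-gon inscribed in the unit circle. Since $n$ is odd, its minimum width is $1+\cos\theta$. If one vertex is deleted, the width in the direction of that vertex becomes
\[
 \cos2\theta+\cos\theta = \rho\,(1+\cos\theta).
\]
Dilate $X$ so that this last width equals $2$. The resulting set has the property $T(B,s)$, and it fails $T(\lambda B)$ for every $\lambda<1/\rho$.

\smallskip
\noindent{\bf Upper bound.}
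For $s=4$ we have $1/\rho=\tau$, and the bound was proved in Section~\ref{sec:four}. Let $s \geq 6$. Then $\gamma \geq 2\cos\frac{\pi}{7}>\frac95$. We apply Proposition~\ref{prop:criterion} with $\Phi(\phi)=\phi/\theta$.

Let $(S,v,E)$ be a $\rho$-triple for $B$, with associated vector $z$. Put
\[
 c=\frac{S+E}{2}, \qquad R=\frac{E-S}{2}, \qquad r=c-v,
\]
so that $|r|<R<\frac{\pi}{2}$. As $w\equiv2$, we have $z=\|z\|u(c)$, $\|z\|\cos R=2\rho$ and $\|z\|\cos r \geq 2$. Thus
\[
 R \geq \psi(r), \qquad \text{where } \psi(r)=\arccos(\rho\cos r).
\]
The function $\psi$ is even. It is convex on $(-\frac{\pi}{2},\frac{\pi}{2})$, because
\[
 \psi''(r)=\frac{\rho(1-\rho^2)\cos r}{(1-\rho^2\cos^2r)^{3/2}}>0 .
\]
The identities $\cos\frac{3\theta}{2}=(\gamma-1)\cos\frac{\theta}{2}$ and $\sin\frac{3\theta}{2}=(\gamma+1)\sin\frac{\theta}{2}$ give
\[
 \psi\left(\frac{\theta}{2}\right)=\frac{3\theta}{2}, \qquad
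 \psi'\left(\frac{\theta}{2}\right)=\frac{\gamma-1}{\gamma+1}.
\]
Comparing $\psi$ with its tangent lines at $\pm\frac{\theta}{2}$, we obtain
\[
 (\gamma+1)R \mp (\gamma-1)r \geq (\gamma+1)\frac{3\theta}{2}-(\gamma-1)\frac{\theta}{2} = (\gamma+2)\,\theta .
\]
Since $a=(R-r)/\theta$ and $b=(R+r)/\theta$, these are exactly the inequalities~\eqref{eq:criterion}. Hence $\lambda(B,s) \leq 1/\rho$.
\end{proof}

\section{Arbitrary convex bodies: the proof of Theorem~\ref{thm:asymptotic}}\label{sec:asymptotic}

For small $\eps>0$, let $s(\eps)$ be the least $s \geq 3$ with $\lambda(K,s) \leq 1/(1-\eps)$. We will show that
\begin{equation}\label{eq:goal}
 \lim_{\eps\to0}\sqrt{\eps}\,s(\eps)=\Omega(K).
\end{equation}
We fix $\delta\in(0,1)$, let $\eps\to0$, and only then let $\delta\to0$. The symbol $o(\cdot)$ refers to the first limit. The constants in $O(\cdot)$ depend on $K$ alone.

\subsection{Good and bad cells}

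Let $M=K-K$, so that $w$ is the support function of $M$. Let $\mu$ be the length measure of $\partial M$, viewed as a $\pi$-periodic measure on the line of normal angles. Its absolutely continuous part has density $\kappa w$, where $\kappa=1+w''/w$ almost everywhere.

For each $\phi$ choose a point $p(\phi)\in M$ with $\langle p(\phi),u(\phi)\rangle=w(\phi)$, in such a way that $p(\phi+\pi)=-p(\phi)$. Put
\[
 \Delta(v,\phi)=w(\phi)-\langle p(v),u(\phi)\rangle \geq 0 .
\]
By convexity, $\Delta(v,\phi)$ does not decrease as $v$ moves away from $\phi$ in either direction, up to distance $\pi$. Integrating the tangent vector along $\partial M$ from $p(v)$ to $p(\phi)$ gives, for $v<\phi<v+\pi$,
\begin{equation}\label{eq:delta}
 \int_{(v,\phi)}\sin(\phi-x)\,d\mu(x) \leq \Delta(v,\phi) \leq \int_{[v,\phi)}\sin(\phi-x)\,d\mu(x).
\end{equation}
The symmetric estimate holds for $v-\pi<\phi<v$.

The distribution function of $\mu$ is differentiable almost everywhere. By the theorems of Egorov and Lusin, there is a compact set $G\subset[0,\pi]$ of measure greater than $\pi-\delta$ with two properties. First, $\kappa$ is continuous on $G$. Second,
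\[
 \frac{\mu([x,y])-\kappa(\phi)w(\phi)(y-x)}{t}\to0 \qquad \text{as } t\to0,
\]
uniformly over $\phi\in G$ and $\phi-t \leq x \leq y \leq \phi+t$.

Divide $[0,\pi]$ into $\lceil\delta/\sqrt{\eps}\,\rceil$ closed \emph{cells} of equal length. Call a cell \emph{good} if it meets $G$, and \emph{bad} otherwise. The bad cells have total length less than $\delta$. For a good cell $C$, let $\kappa_C$ be the value of $\kappa$ at some point of $C\cap G$. The cells have length at most $\pi\sqrt{\eps}/\delta$, so~\eqref{eq:delta} and integration by parts give
\begin{equation}\label{eq:quadratic}
 \frac{\Delta(v,\phi)}{w(\phi)}=\frac{\kappa_C}{2}(\phi-v)^2+o(\eps),
\end{equation}
uniformly over all good cells $C$ and all $v,\phi\in C$. Furthermore,
\begin{equation}\label{eq:riemann}
 \sum_{C\text{ good}}|C|\sqrt{\kappa_C}=\int_G\sqrt{\kappa}+o(1)=\Omega(K)+O(\sqrt{\delta})+o(1).
\end{equation}
The first equality holds because $G$ is compact and $\kappa$ is continuous on it. The second follows from the Cauchy--Schwarz inequality on $[0,\pi]\setminus G$.

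\subsection{The upper bound}

We construct a function $\Phi$ for Proposition~\ref{prop:criterion}, with $\gamma=2$ and $\rho=1-\eps$.

Fix $c>0$ with $c^2<\min w$. Mark the endpoints of all cells. Mark further points in the bad cells, so that each open interval between consecutive marked points of a bad cell has length at most $c\sqrt{\eps\delta}$ and $\mu$-measure at most $c\sqrt{\eps/\delta}$. For small $\eps$, a total of $O(\sqrt{\delta/\eps})$ marked points suffices.

Let $\nu$ be the $\pi$-periodic measure that has an atom of mass $4$ at each marked point, and density $(\sqrt{\kappa_C}+\delta)/\sqrt{\eps}$ on each good cell $C$. Add to $\nu$ the least positive multiple of Lebesgue measure that makes the mass of a period an odd integer $n \geq 7$. By~\eqref{eq:riemann},
\begin{equation}\label{eq:total}
 \sqrt{\eps}\,n \leq \Omega(K)+O(\sqrt{\delta})+o(1).
\end{equation}
Let $\Phi$ be a distribution function of $\nu$. It is strictly increasing, and $\Phi(\phi+\pi)=\Phi(\phi)+n$.

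Let $(S,v,E)$ be a $\rho$-triple with associated vector $z$, and define $a,b$ as in Proposition~\ref{prop:criterion}. If the open interval $(S,E)$ contains a marked point modulo $\pi$, then $a+b \geq 4$ and~\eqref{eq:criterion} holds.

Otherwise $[S,E]$ lies in a single cell $C$, modulo $\pi$. Take the scalar product of the identity
\[
 \sin(E-v)\,u(S)+\sin(v-S)\,u(E)=\sin(E-S)\,u(v)
\]
with $z-p(v)$. The result is
\begin{equation}\label{eq:three}
 \sin(E-v)\bigl(\Delta(v,S)-\eps w(S)\bigr)+\sin(v-S)\bigl(\Delta(v,E)-\eps w(E)\bigr) \geq 0 .
\end{equation}
If $C$ were bad, then by~\eqref{eq:delta} both $\Delta(v,S)$ and $\Delta(v,E)$ would be at most
\[
 (E-S)\,\mu((S,E)) \leq c^2\eps<\eps\min w,
\]
contrary to~\eqref{eq:three}. So $C$ is good. Substituting~\eqref{eq:quadratic} into~\eqref{eq:three} and dividing by $(E-S)w(v)$, we get
\[
 \frac{\kappa_C}{2}(v-S)(E-v) \geq \eps-o(\eps).
\]
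The numbers $\kappa_C$ are bounded independently of $\eps$. Hence, for small $\eps$,
\[
 ab \geq \frac{(\sqrt{\kappa_C}+\delta)^2}{\eps}\,(v-S)(E-v) \geq 2 .
\]
Thus $2a+b$ and $a+2b$ are both at least $2\sqrt{2ab} \geq 4$, and~\eqref{eq:criterion} holds again.

Proposition~\ref{prop:criterion} gives $s(\eps) \leq n-1$. By~\eqref{eq:total}, $\limsup\sqrt{\eps}\,s(\eps) \leq \Omega(K)$.

\subsection{The lower bound}

We place points on the boundary of $\frac12M$ so that, locally, each vertex is opposite a side, as in a regular polygon with an odd number of vertices.

In each good cell $C$ with $\kappa_C>0$, put $t=\sqrt{\eps/\kappa_C}$ and $m=\lfloor|C|/t\rfloor$. Choose a grid $\phi_0<\phi_1<\ldots<\phi_m$ in $C$ with spacing $t$. For $0 \leq j \leq m-2$, delete from the circle $\R/2\pi\Z$ the open arc $(\phi_j,\phi_{j+2})$ if $j$ is even, and the open arc $(\phi_j,\phi_{j+2})+\pi$ if $j$ is odd. Let $A$ be the set that remains after doing this in all these cells, and let
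\[
 X_0=\left\{\tfrac12\,p(v) : v\in A\right\}.
\]
Then
\[
 w_{X_0}(\phi)=w(\phi)-\frac12\inf_{v\in A}\Delta(v,\phi)-\frac12\inf_{v\in A+\pi}\Delta(v,\phi).
\]

Even grid points belong to $A$, and odd ones belong to $A+\pi$. So for $\phi\in[\phi_j,\phi_{j+1}]$, estimate~\eqref{eq:quadratic} gives
\[
 \frac{w_{X_0}(\phi)}{w(\phi)} \geq 1-\frac{\kappa_C}{4}\bigl((\phi-\phi_j)^2+(\phi_{j+1}-\phi)^2\bigr)-o(\eps) \geq 1-\frac{\eps}{4}-o(\eps).
\]
For all other $\phi\in[0,\pi]$ we have $w_{X_0}(\phi)=w(\phi)$. Choose a sufficiently dense finite subset $X\subseteq X_0$ containing the points $x_j=(-1)^jp(\phi_j)/2$ of all the grids. Then
\begin{equation}\label{eq:wide}
 w_X \geq \left(1-\frac{\eps}{4}-o(\eps)\right)w .
\end{equation}

Let $2 \leq j \leq m-2$. Suppose that $j$ is even; the odd case is symmetric. The only point of $A$ in $(\phi_{j-2},\phi_{j+2})$ is $\phi_j$, and $A+\pi$ has no points in $(\phi_{j-1},\phi_{j+1})$. By~\eqref{eq:quadratic} and the monotonicity of $\Delta$,
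\begin{equation}\label{eq:narrow}
 \frac{w_{X\setminus\{x_j\}}(\phi_j)}{w(\phi_j)} \leq 1-\frac{\kappa_C}{4}\bigl((2t)^2+t^2\bigr)+o(\eps)=1-\frac{5\eps}{4}+o(\eps).
\end{equation}
The same argument shows that $\Delta(v,\phi_j)>0$ for all $v\in A\setminus\{\phi_j\}$. So the points $x_j$ with $2 \leq j \leq m-2$, taken over all the grids, are distinct. By~\eqref{eq:riemann}, their number is at least
\[
 \sum_{C\text{ good}}\left(|C|\sqrt{\kappa_C/\eps}-4\right) \geq \frac{\Omega(K)-O(\sqrt{\delta})-o(1)}{\sqrt{\eps}} .
\]

By~\eqref{eq:wide}, dilating $X$ by a factor $1+\frac{\eps}{4}+o(\eps)$ ensures $w_X \geq w$. After this dilation the ratio in~\eqref{eq:narrow} is at most $1-\eps+o(\eps)$. Hence, for small $\eps$, every subset $Y$ with $w_Y \geq (1-(1-\delta)\eps)\,w$ contains all the points just counted. By~\eqref{eq:selection},
\[
 \sqrt{\eps}\;s\bigl((1-\delta)\eps\bigr) \geq \Omega(K)-O(\sqrt{\delta})-o(1).
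\]
Letting $\eps\to0$ and then $\delta\to0$ completes the proof of~\eqref{eq:goal}.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The sequence $\lambda(K,s)$ is non-increasing in $s$. Apply~\eqref{eq:goal} with $\eps=\alpha/s^2$, where $\alpha>0$ is fixed. For all large $s$, the inequality $\lambda(K,s) \leq (1-\alpha/s^2)^{-1}$ holds if $\alpha>\Omega(K)^2$ and fails if $\alpha<\Omega(K)^2$. This proves the limit formula.

The remaining assertion is the classical centro-affine isoperimetric inequality, whose derivation we recall. The Blaschke--Santal\'o inequality (see~\cite{Sch14}) states that an origin-symmetric planar convex body $M$ and its polar $M^\circ$ have areas satisfying $|M|\,|M^\circ| \leq \pi^2$, with equality only for ellipses. By the Cauchy--Schwarz inequality,
\[
 \Omega(K)^2 \leq \int_0^\pi\kappa w^2\,d\phi\int_0^\pi w^{-2}\,d\phi
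 \leq \int_{[0,\pi)}w\,d\mu\int_0^\pi w^{-2}\,d\phi=|M|\,|M^\circ| \leq \pi^2 .
\]
So equality forces $K-K$ to be an ellipse. Conversely, if $K-K$ is an ellipse, then $\lambda(K,s)=\lambda(B,s)$ for all $s$, and the limit equals $\Omega(B)^2=\pi^2$.
\end{proof}

\end{document}
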